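\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{An elementary proof of the existence of a least energy nodal
solution for a Schr\"odinger--Poisson system in bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Alves and Souto that a subcritical
Schr\"odinger--Poisson system in a bounded domain of $\mathbb R^3$ has a least
energy nodal solution with exactly two nodal domains. The proof uses no
deformation, degree or fixed point theorem. Their place is taken by one
application of the intermediate value theorem.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\mathbb R^3$ be a smooth bounded domain. We consider the
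Schr\"odinger--Poisson system
\[
\begin{cases}
-\Delta u+\phi u=f(u) & \text{in }\Omega,\\
-\Delta\phi=u^2 & \text{in }\Omega,\\
u=\phi=0 & \text{on }\partial\Omega.
\end{cases}\tag{$SP$}
\]
It governs the standing waves of charged quantum particles subject to their own
electrostatic potential; see Benci and Fortunato \cite{BF} and Ruiz \cite{Ruiz}.

The second equation can be eliminated. Write
$\|u\|^2=\int_\Omega|\nabla u|^2dx$, let $|\cdot|_p$ be the norm of
$L^p(\Omega)$, and put $\phi_u=(-\Delta)^{-1}(u^2)$ for $u\in L^4(\Omega)$. The
operator $(-\Delta)^{-1}:L^2(\Omega)\to H^1_0(\Omega)$ is linear and bounded, and
it preserves nonnegativity by the weak maximum principle. This gives the
following facts at once.

\begin{lemma}\label{phi}
\begin{enumerate}
\item[(i)] $\phi_u\ge0$.
\item[(ii)] The map $u\mapsto\int_\Omega\phi_uu^2dx$ is continuous on
$L^4(\Omega)$, and it is bounded by $C_0|u|_4^4$ for some constant $C_0$.
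\item[(iii)] If $u_iu_j=0$ for $i\ne j$, then
$\phi_{\sum t_iu_i}=\sum t_i^2\phi_{u_i}$ for all real $t_i$.
\end{enumerate}
\end{lemma}

Thus $(SP)$ becomes
\[
-\Delta u+\phi_uu=f(u)\ \text{ in }\Omega,\qquad u\in H^1_0(\Omega).\tag{$P$}
\]
We suppose that $f:\mathbb R\to\mathbb R$ is continuous, set
$F(\sigma)=\int_0^\sigma f(r)\,dr$, and assume:
\begin{itemize}
\item[$(f_1)$] $f(\sigma)/\sigma\to0$ as $\sigma\to0$;
\item[$(f_2)$] $f(\sigma)/\sigma^5\to0$ as $|\sigma|\to\infty$;
\item[$(f_3)$] $F(\sigma)/\sigma^4\to+\infty$ as $|\sigma|\to\infty$;
\item[$(f_4)$] $f(\sigma)/\sigma^3$ is nondecreasing in $|\sigma|$ on each of the
half-lines $\sigma>0$ and $\sigma<0$.
\end{itemize}
Since $|f(\sigma)|\le C(|\sigma|+|\sigma|^5)$, the energy
\[
J(u)=\frac12\|u\|^2+\frac14\int_\Omega\phi_uu^2dx-\int_\Omega F(u)\,dx
\]
is of class $C^1$ on $H^1_0(\Omega)$, with
\[
J'(u)v=\int_\Omega\bigl(\nabla u\cdot\nabla v+\phi_uuv-f(u)v\bigr)dx,
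\]
and $(P)$ is the equation $J'(u)=0$. With $u^+=\max\{u,0\}$ and
$u^-=\min\{u,0\}$, let
\[
\mathcal S=\{u\in H^1_0(\Omega):u^+\ne0,\ u^-\ne0\},\qquad
\mathcal M=\{u\in\mathcal S:J'(u)u^\pm=0\}.
\]
A solution is \emph{nodal} if it lies in $\mathcal S$, and it then lies in
$\mathcal M$. Its \emph{nodal domains} are the connected components of
$\{u\ne0\}$.

Radial nodal solutions were constructed by Ianni \cite{Ianni} and by Kim and Seok
\cite{KS}. General bounded domains were treated by Alves and Souto
\cite[Theorem 1.3]{AS}, for $f\in C^1$ and with strict monotonicity in $(f_4)$.
Our purpose is to give a simpler proof of their theorem.

\begin{remark}
In \cite{AS} the limit $(f_3)$ is printed only for $\sigma\to+\infty$, but Lemmas
2.3 and 2.4 of that paper use it at both ends, and it has to be read in this way.
Indeed, let $f(\sigma)=\sigma^4$ for $\sigma\ge0$ and $f(\sigma)=\sigma^2$ for
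$\sigma<0$. This $C^1$ function satisfies $(f_1)$, $(f_2)$, the strict form of
$(f_4)$ and the one-sided limit. Since $f\ge0$, testing $(P)$ with $u^-$ shows
that no solution changes sign.
\end{remark}

\begin{theorem}\label{main}
Let $f$ be continuous and satisfy $(f_1)$--$(f_4)$. Then
$c_0=\inf_{\mathcal M}J$ is attained, and every minimizer solves $(P)$ and has
exactly two nodal domains. In particular, $(P)$ has a least energy nodal solution
with exactly two nodal domains.
\end{theorem}

The main difficulty is to show that a minimizer solves the equation. A Lagrange
multiplier argument, such as the one proposed in the preprint \cite{Ye}, needs
differentiable constraints, and $u\mapsto\|u^\pm\|^2$ is not of class $C^1$ on
$H^1_0(\Omega)$; see Bartsch and Weth \cite{BW}. Alves and Souto project onto
$\mathcal M$ by Miranda's theorem and study $J(tu^++su^-)$ through a series of
comparisons and a Hessian determinant. Following Bartsch, Weth and Willem
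\cite{BWW}, they then deform a two-dimensional surface by a flow and compute a
Brouwer degree.

Degree or deformation arguments are also used for the system in $\mathbb R^3$; see
Wang and Zhou \cite{WZ}, Chen and Tang \cite{CT}, and Ji, Fang and Zhang
\cite{JFZ}. The study of $J(tu^++su^-)$, on the other hand, has been shortened in
two ways. Chen and Tang use an explicit energy inequality, which already allows a
continuous $f$ and weaker monotonicity. For the Choquard equation, Ghimenti and
Van Schaftingen \cite{GVS} observed that the corresponding function is strictly
concave after a change of variables. Oitaben Santos \cite{OS} recently extended
this observation to general nonlinearities, and still proves criticality by
deformation and degree. Our Lemma \ref{concave} is the concavity idea of
\cite{GVS} applied to $J$. Given that lemma, the minimization and the count of
nodal domains follow the usual lines \cite{AS,BWW,CCN}.

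Our contribution is the proof of criticality, which we have not found in the
literature. The projection of $u\in\mathcal S$ onto $\mathcal M$ has the form
\[
tu^++su^-=\frac{t+s}2\,u+\frac{t-s}2\,|u|,
\]
and the troublesome term $|u|$ disappears when $t=s$. Given a minimizer $w$ and a
test function $\varphi$, we take $u=w+\theta|w|+\varepsilon\varphi$ and choose the
real number $\theta$ so that $t=s$. The mean value theorem then yields
$J'(w)\varphi\ge0$.

Two earlier arguments are close to this one. For the local equation
$-\Delta u=f(u)$, Castro, Cossio and Neuberger \cite{CCN} use the intermediate
value theorem along a path in the Nehari manifold, after moving the path by a
deformation lemma. Liu, Wang and Wang \cite{LWW} replace the flow by a cut-off
translation along a test function, but need a two-dimensional topological
argument to return to the constraint. We need neither a deformation nor a
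two-dimensional argument.

Section 2 contains three lemmas on $J$, and Section 3 the proof of Theorem
\ref{main}.

\section{Basic estimates}

The first lemma collects routine consequences of the hypotheses.

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(i)] $\int_\Omega F(u)\,dx$ and $\int_\Omega f(u)u\,dx$ are $o(\|u\|^2)$ as
$\|u\|\to0$.
\item[(ii)] If $u_n\rightharpoonup u$ in $H^1_0(\Omega)$, then
$u_n^\pm\rightharpoonup u^\pm$,
\[
\int_\Omega f(u_n)u_n\,dx\to\int_\Omega f(u)u\,dx
\quad\text{and}\quad J(u)\le\liminf_nJ(u_n).
\]
\item[(iii)] The maps $u\mapsto u^\pm$ are continuous in $H^1_0(\Omega)$. In
particular, $\mathcal S$ is open.
\item[(iv)] $4J(u)-J'(u)u\ge\|u\|^2$ for all $u\in H^1_0(\Omega)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G(\sigma)$ be $F(\sigma)$ or $f(\sigma)\sigma$. By $(f_1)$ and $(f_2)$, for
each $\varepsilon>0$ there is $C_\varepsilon$ such that
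\[
|G(\sigma)|\le\varepsilon\sigma^2+C_\varepsilon\sigma^6
\qquad\text{and}\qquad
|G(\sigma)|\le C_\varepsilon+\varepsilon\sigma^6 .
\]
The first bound and Sobolev's inequality give (i).

In (ii), Rellich's theorem gives $u_n\to u$ in $L^4(\Omega)$. Hence
$u_n^\pm\to u^\pm$ in $L^4(\Omega)$ and, by boundedness, weakly in
$H^1_0(\Omega)$. The second bound makes $(G(u_n))$ uniformly integrable, so
$G(u_n)\to G(u)$ in $L^1(\Omega)$ by Vitali's theorem. Lemma \ref{phi}(ii) and the
weak lower semicontinuity of the norm complete (ii).

If $u_n\to u$ strongly, then $(u_n^+,u_n^-)\rightharpoonup(u^+,u^-)$ in the
Hilbert space $H^1_0(\Omega)^2$. The norms of these pairs are $\|u_n\|$ and
$\|u\|$, so the convergence is strong. This is (iii).

Finally, $(f_4)$ gives
\[
4F(\sigma)=4\int_0^1f(r\sigma)\sigma\,dr\le4\int_0^1r^3f(\sigma)\sigma\,dr
=f(\sigma)\sigma,
\]
which implies (iv).
\end{proof}

\begin{lemma}\label{concave}
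Let $u_1,\dots,u_k\in H^1_0(\Omega)\setminus\{0\}$ satisfy $u_iu_j=0$ for
$i\ne j$. Then
\[
g(a_1,\dots,a_k)=J\bigl(a_1^{1/4}u_1+\dots+a_k^{1/4}u_k\bigr)
\]
is strictly concave on $[0,\infty)^k$. If moreover $u=\sum u_i$ satisfies
$J'(u)u_i=0$ for all $i$, then
\begin{equation}\label{max}
J\Bigl(\sum_it_iu_i\Bigr)<J(u)\qquad
\text{for all }(t_1,\dots,t_k)\in[0,\infty)^k\setminus\{(1,\dots,1)\}.
\end{equation}
\end{lemma}

\begin{proof}
The $u_i$ are orthogonal in $H^1_0(\Omega)$, since $\nabla u_i=0$ a.e.\ on
$\{u_i=0\}$. By Lemma \ref{phi}(iii),
\[
g=\frac12\sum_i\sqrt{a_i}\,\|u_i\|^2
+\frac14\sum_{i,j}\sqrt{a_ia_j}\int_\Omega\phi_{u_i}u_j^2\,dx
-\sum_i\int_\Omega F(a_i^{1/4}u_i)\,dx .
\]
The first sum is strictly concave. The second is concave, because geometric means
are concave and $\phi_{u_i}\ge0$. The third is convex, because for $\sigma\ne0$
\[
\frac d{da}F(a^{1/4}\sigma)
=\frac{\sigma^4}4\,\frac{f(a^{1/4}\sigma)}{(a^{1/4}\sigma)^3}
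\]
is nondecreasing in $a>0$ by $(f_4)$. So $g$ is strictly concave. If
$J'(u)u_i=0$ for all $i$, then $(1,\dots,1)$ is a critical point of $g$, and hence
its only maximum point.
\end{proof}

\begin{lemma}\label{proj}
For each $u\in\mathcal S$, the function $(t,s)\mapsto J(tu^++su^-)$ has a unique
maximum point $(t(u),s(u))$ in $[0,\infty)^2$. The functions $t(\cdot)$ and
$s(\cdot)$ are positive and continuous on $\mathcal S$, and
$t(u)u^++s(u)u^-\in\mathcal M$.
\end{lemma}

\begin{proof}
By $(f_3)$ there is $C$ with $F(\sigma)\ge(1+C_0/4)\sigma^4-C$ for all $\sigma$.
Therefore
\[
J(v)\le\tfrac12\|v\|^2-|v|_4^4+C|\Omega|,
\]
which tends to $-\infty$ as $\|v\|\to\infty$ in the plane spanned by $u^+$ and
$u^-$. So a maximum point $(t,s)$ exists, and it is unique by Lemma
\ref{concave}. For small $\tau>0$, Lemmas \ref{phi} and \ref{basic}(i) give
\[
J(\tau u^++su^-)\ge J(\tau u^+)+J(su^-)>J(su^-).
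\]
Hence $t>0$, and likewise $s>0$. Both partial derivatives thus vanish at $(t,s)$,
which means that $tu^++su^-\in\mathcal M$.

For the continuity, put $g_u(a,b)=J(a^{1/4}u^++b^{1/4}u^-)$, whose maximum point
is $p(u)=(t(u)^4,s(u)^4)$. Let $u_n\to u$ in $\mathcal S$, and let
$B\subset(0,\infty)^2$ be any closed disc centered at $p(u)$. We have
$g_u(p(u))>\max_{\partial B}g_u$, and $g_{u_n}\to g_u$ uniformly on $B$ by Lemma
\ref{basic}(iii). So for large $n$ the function $g_{u_n}$ has a local maximum
point inside $B$, and by concavity this point is $p(u_n)$. Hence $p(u_n)\to p(u)$.
\end{proof}

For $w\in\mathcal M$, inequality \eqref{max} applies to $w=w^++w^-$. It shows
that, for all $\alpha,\beta>0$, the function $v=\alpha w^++\beta w^-$ satisfies
\begin{equation}\label{cone}
J(v)\le J(w),\qquad t(v)=1/\alpha,\qquad s(v)=1/\beta .
\end{equation}

\section{Existence of a least energy nodal solution}

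We now prove Theorem \ref{main}.

\medskip\noindent\textbf{Step 1: $c_0$ is attained.}
The set $\mathcal M$ is nonempty by Lemma \ref{proj}, and $J(v)\ge\|v\|^2/4$ on
$\mathcal M$ by Lemma \ref{basic}(iv). So there is a minimizing sequence
$(w_n)\subset\mathcal M$ with a weak limit $u$. Since $J'(w_n)w_n^\pm=0$ and
$\phi_{w_n}\ge0$,
\[
0<\|w_n^\pm\|^2\le\int_\Omega f(w_n^\pm)w_n^\pm\,dx .
\]
By Lemma \ref{basic}(i), this forces $\|w_n^\pm\|\ge\rho$ for some $\rho>0$
independent of $n$. Lemma \ref{basic}(ii) then gives
$\int_\Omega f(u^\pm)u^\pm dx\ge\rho^2$, so $u\in\mathcal S$. Let $t=t(u)$ and
$s=s(u)$. Then $tu^++su^-\in\mathcal M$ and, by Lemma \ref{basic}(ii) and
\eqref{cone},
\[
c_0\le J(tu^++su^-)\le\liminf_nJ(tw_n^++sw_n^-)\le\lim_nJ(w_n)=c_0 .
\]

\medskip\noindent\textbf{Step 2: every minimizer is a solution.}
Let $w\in\mathcal M$ with $J(w)=c_0$, and fix $\varphi\in H^1_0(\Omega)$. For
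$(\theta,\varepsilon)$ in a small square centered at $(0,0)$, the function
\[
z_{\theta,\varepsilon}=(1+\theta)w^++(1-\theta)w^-+\varepsilon\varphi
\]
belongs to the open set $\mathcal S$. On this square
$d(\theta,\varepsilon)=t(z_{\theta,\varepsilon})-s(z_{\theta,\varepsilon})$ is
continuous, and by \eqref{cone}
\[
d(\theta,0)=\frac1{1+\theta}-\frac1{1-\theta}.
\]
For each large $n$ we can therefore choose $\varepsilon_n\in(0,1/n)$ so small that
\[
d(-1/n,\varepsilon_n)>0>d(1/n,\varepsilon_n).
\]
The intermediate value theorem gives $\theta_n\in(-1/n,1/n)$ with
$d(\theta_n,\varepsilon_n)=0$. Put $z_n=z_{\theta_n,\varepsilon_n}$ and
$\lambda_n=t(z_n)=s(z_n)$. By Lemma \ref{proj}, $\lambda_nz_n\in\mathcal M$, and
$\lambda_n\to t(w)=1$ because $z_n\to w$. Now
\[
\lambda_nz_n=v_n+\lambda_n\varepsilon_n\varphi,\qquad\text{where}\quad
v_n=\lambda_n(1+\theta_n)w^++\lambda_n(1-\theta_n)w^-\to w .
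\]
By \eqref{cone} and the definition of $c_0$,
\[
J(v_n)\le c_0\le J(v_n+\lambda_n\varepsilon_n\varphi).
\]
The mean value theorem provides $\xi_n\in(0,\lambda_n\varepsilon_n)$ with
$J'(v_n+\xi_n\varphi)\varphi\ge0$. Letting $n\to\infty$, we obtain
$J'(w)\varphi\ge0$. The same holds for $-\varphi$, so $J'(w)=0$. Since
$\mathcal M$ contains all nodal solutions, $w$ has least energy among them.

\medskip\noindent\textbf{Step 3: $w$ has exactly two nodal domains.}
We first recall why $w$ is regular, using two classical facts about a weak
solution $v\in H^1_0(\Omega)$ of $-\Delta v=h$.
\begin{itemize}
\item If $h=Vv$ with $V\in L^{3/2}(\Omega)$, then $v\in L^q(\Omega)$ for all
$q<\infty$ (Brezis and Kato; see \cite[Lemma B.3]{Struwe}).
\item If $h\in L^4(\Omega)$, then
$v\in W^{2,4}(\Omega)\subset C^1(\overline\Omega)$ \cite[Theorem 9.15]{GT}.
\end{itemize}
For $v=w$ we have $h=f(w)-\phi_ww$ and $|h|\le(C+Cw^4+\phi_w)|w|$, with
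$w,\phi_w\in L^6(\Omega)$. The first fact gives $h\in L^4(\Omega)$, and the second
gives $w\in C^1(\overline\Omega)$. So $w$, extended by zero, is Lipschitz on
$\mathbb R^3$. If $U$ is a nodal domain, then $w=0$ on $\partial U$. Thus
$w\chi_U$ is also Lipschitz, and it belongs to $H^1_0(\Omega)$.

Choose nodal domains $U_1\subset\{w>0\}$ and $U_2\subset\{w<0\}$, and set
\[
u_1=w\chi_{U_1},\qquad u_2=w\chi_{U_2},\qquad u_3=w-u_1-u_2 .
\]
Then $u_iu_j=0$ for $i\ne j$, and $J'(w)u_i=0$ by Step 2. Lemma \ref{proj},
applied to $u_1+u_2$, gives $t,s>0$ with $tu_1+su_2\in\mathcal M$. If $u_3\ne0$,
then \eqref{max} with $k=3$ yields
\[
c_0\le J(tu_1+su_2+0\cdot u_3)<J(w)=c_0,
\]
which is impossible. Hence $u_3=0$, and $U_1$ and $U_2$ are the only nodal domains
of $w$. \qed

\end{document}
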